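\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the extremal scaling limit for\\ one-dimensional Mott variable-range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon, Fukushima and Junk showed that, when its jump rates decay faster than exponentially, the one-dimensional Mott random walk is confined by two barriers determined by the environment, reaches both of them, and equilibrates in between. We give a short, self-contained proof of their theorems. All three properties of the walk come from one elementary estimate on a killed semigroup, whose hypotheses are checked by two first moment computations and the ergodic theorem.
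\end{abstract}

\section{Introduction}\label{sec:intro}

Mott variable-range hopping models conduction in a disordered medium by a random walk on a point process, with jump rates that decay with distance. On the line, the walk cannot go around a large gap between consecutive points, and this can make it subdiffusive. Caputo and Faggionato \cite{CF} gave criteria for diffusivity, and Croydon, Fukushima and Junk identified the scaling limit both when the resistance of a gap has a heavy polynomial tail \cite{CFJ1} and when it has a slowly varying tail \cite{CFJ2}. (See also \cite{CKS} for aging in a related model with polynomial tails.) The purpose of this article is to give a simpler proof of the three main theorems of \cite{CFJ2}.

We first recall the model. Let $(\xi_j)_{j\in\Z}$ be independent exponential random variables of mean one under $\bP$, and define $\omega=(\omega_j)_{j\in\Z}$ by $\omega_0=0$ and $\omega_{j+1}-\omega_j=\xi_j$. Thus $\omega$ is the Palm version of a Poisson process of unit intensity. For $\alpha>1$ and $\lambda\in\R$, distinct sites $x,y\in\omega$ are joined by the conductance
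\[
c^{\alpha,\lambda}(x,y):=\exp\left(-|x-y|^\alpha+\lambda(x+y)\right).
\]
Put $c^{\alpha,\lambda}(x,x):=0$ and $\mu^{\alpha,\lambda}(x):=\sum_{y\in\omega}c^{\alpha,\lambda}(x,y)$, which is almost surely finite. The Mott random walk $X$ starts at $0$ and jumps from $x$ to $y$ at rate $c^{\alpha,\lambda}(x,y)/\mu^{\alpha,\lambda}(x)$. Its law given $\omega$ is $P^{\alpha,\lambda}_\omega$, with expectation $E^{\alpha,\lambda}_\omega$, and $\PP^{\alpha,\lambda}$ is the average of this law under $\bP$. We are interested in the running extrema and the exceedance times,
\begin{gather*}
\overline X_t:=\sup_{s\le t}X_s,\qquad \underline X_t:=\inf_{s\le t}X_s,\\
\Delta^+_x:=\inf\{t\ge0:X_t>x\},\qquad \Delta^-_x:=\inf\{t\ge0:X_t<-x\}.
\end{gather*}

Let $L(u):=\exp(\log^{1/\alpha}u)$ for $u\in[1,\infty]$ and $L(u):=u$ for $u\in[0,1)$. This function maps the resistance $1/c^{\alpha,0}(\omega_j,\omega_{j+1})$ of the $j$-th gap to $e^{\xi_j}$. The rescaled heights of the largest barriers on each side of the origin are therefore
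\[
m_{n,+}(x):=\frac1n\max_{0\le\omega_j\le nx}e^{\xi_j},\qquad
m_{n,-}(x):=\frac1n\max_{-nx\le\omega_j\le0}e^{\xi_{j-1}},\qquad x\ge0.
\]
Their signed inverses and the relevant time scale are
\[
m^{-1}_{n,\pm}(t):=\pm\inf\{x\ge0:m_{n,\pm}(x)>t\},\qquad T_n(t):=nL^{-1}(nt),\qquad t\ge0.
\]
The first result says that these functions of the environment determine the range of the walk. Parts (a) and (b) are \cite[Theorem 1.1]{CFJ2}, and part (c) is \cite[Remark 1.2]{CFJ2}. (We use the numbering of the arXiv version.) The metrics $d_U$, $d_{J_1}$ and $d_{M_1}$ for the local uniform and Skorohod topologies are defined in Appendix~\ref{app}. In all statements, $\alpha>1$ and $\lambda\in\R$ are arbitrary and $n\to\infty$.

\begin{theorem}\label{thm:1}
(a) In $\PP^{\alpha,\lambda/n}$-probability,
\[
d_U\left(\left(n^{-1}L(n^{-1}\Delta^-_{nx}),\,n^{-1}L(n^{-1}\Delta^+_{nx})\right)_{x\ge0},\left(m_{n,-}(x),m_{n,+}(x)\right)_{x\ge0}\right)\to0.
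\]
(b) In $\PP^{\alpha,\lambda/n}$-probability,
\[
d_{M_1}\left(\left(n^{-1}\underline X_{T_n(t)},\,n^{-1}\overline X_{T_n(t)}\right)_{t\ge0},\left(m^{-1}_{n,-}(t),m^{-1}_{n,+}(t)\right)_{t\ge0}\right)\to0.
\]
(c) For every $t>0$,
\[
\PP^{\alpha,\lambda/n}\left(n^{-1}\underline X_{T_n(t)}=m^{-1}_{n,-}(t),\ n^{-1}\overline X_{T_n(t)}=m^{-1}_{n,+}(t)\right)\to1.
\]
\end{theorem}

The barriers have a scaling limit of their own. Let $\{(x_i,v_i)\}$ be a Poisson point process on $\R\times(0,\infty)$ with intensity $v^{-2}\dd x\dd v$. Set $m_\pm(x):=\sup\{v_i:0\le\pm x_i\le x\}$, where $\sup\emptyset=0$, and define $m_\pm^{-1}$ in the same way as $m_{n,\pm}^{-1}$. The next statement, \cite[Theorem 1.3]{CFJ2}, is essentially classical \cite{Lamperti,Resnick}.

\begin{theorem}\label{thm:2}
(a) The pair $(m_{n,-},m_{n,+})$ converges in law to $(m_-,m_+)$ with respect to $d_{J_1}$.\\
(b) The pair $(m^{-1}_{n,-},m^{-1}_{n,+})$ converges in law to $(m^{-1}_-,m^{-1}_+)$ with respect to $d_{M_1}$.
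\end{theorem}

The last result, \cite[Theorem 1.4]{CFJ2}, describes the position of the walk between the barriers. For a bounded continuous function $f$ and $p<q$, write
\[
I_f(p,q):=\frac{\int_p^qe^{2\lambda x}f(x)\dd x}{\int_p^qe^{2\lambda x}\dd x},\qquad I_f(p,p):=f(p).
\]

\begin{theorem}\label{thm:3}
Let $0<t_1<\dots<t_k$.\\
(a) If $f_1,\dots,f_k$ are bounded and continuous, then, in $\bP$-probability,
\[
E^{\alpha,\lambda/n}_\omega\left[\prod_{i=1}^kf_i\left(n^{-1}X_{T_n(t_i)}\right)\right]-\prod_{i=1}^kI_{f_i}\left(m^{-1}_{n,-}(t_i),m^{-1}_{n,+}(t_i)\right)\to0.
\]
(b) Under $\PP^{\alpha,\lambda/n}$, the vector $(n^{-1}X_{T_n(t_i)})_{i=1}^k$ converges in law to $(U_i)_{i=1}^k$. Here, given $(m_-,m_+)$, the $U_i$ are independent, and $U_i$ is supported on $(m_-^{-1}(t_i),m_+^{-1}(t_i))$ with density proportional to $e^{2\lambda x}$.
\end{theorem}

We now describe the argument. Fix $t>0$, and let $W$ be the set of sites that are not separated from the origin by a gap longer than $\log(nt)$. Only three numbers attached to $W$ matter: the sum $R$ of its nearest-neighbour resistances, its mass $M$, and the total conductance $\Phi$ of the edges leaving it. A deterministic estimate (Proposition~\ref{prop:key}) shows that, if
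\begin{equation}\label{eq:window}
RM\ll T\ll M/\Phi,
\end{equation}
then by time $T$ the walk has not left $W$, has visited both ends of $W$, and is close to equilibrium on $W$. We check \eqref{eq:window} for $T=T_n(t)$ in Proposition~\ref{prop:env}. This gives Theorems~\ref{thm:1}(c) and \ref{thm:3}(a). The functional statements in Theorem~\ref{thm:1} then follow by monotonicity, on applying part (c) to a finite grid of times.

The proof in \cite{CFJ2} goes in the other direction, and starts by estimating the time needed to cross each record barrier. For this it interlaces the records on the two half-lines, uses a bound from \cite{CM} on sums of slowly varying random variables, introduces a collapsed network and a trace process, and counts excursions between barriers. Mixing is treated separately, through a spectral gap estimate and a lower bound on the atoms of the invariant measure. None of these steps is needed here. In particular, we neither use nor reprove the polylogarithmic bounds on crossing times in \cite[Theorem 3.1]{CFJ2}.

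Several of our ingredients do have precedents. The picture of mixing between two barriers is that of \cite{CFJ2}, as are the ideas of factorising the conductances across a barrier and of treating the invariant measure by the ergodic theorem. Combining an energy bound for a semigroup with the resistance inequality is a standard way to prove continuity of heat kernels; see Croydon and Hambly \cite{CH}, for example. The bound on escape from equilibrium is the usual bottleneck estimate \cite[Section 7.2]{LP}, and conditions like \eqref{eq:window} are familiar in the theory of metastability \cite{BL,BG}. The simplification comes from applying these tools directly to the killed walk, at a fixed time.

Section~\ref{sec:env} contains the estimates on the environment, Section~\ref{sec:rw} the estimate on the walk, and Section~\ref{sec:proof} the proofs of the theorems. From now on we abbreviate $c:=c^{\alpha,\lambda/n}$ and $\mu:=\mu^{\alpha,\lambda/n}$, and write $P_x$ and $E_x$ for the quenched law and expectation of the corresponding walk started at $x\in\omega$. Constants $C$ may change from line to line, and do not depend on $n$ or $\omega$.

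\section{The environment between two barriers}\label{sec:env}

Throughout this section, $t>0$ is fixed and $n>1/t$. We introduce the set $W$ in Subsection~\ref{ss:barriers}, estimate $R$ and $\Phi$ in Subsection~\ref{ss:res}, and deal with $M$ in Subsection~\ref{ss:mass}.

\subsection{Location of the barriers}\label{ss:barriers}

Set
\[
h:=\log(nt),\qquad \theta:=h^{\alpha-1},\qquad \rho:=L^{-1}(nt)=e^{\theta h},\qquad T:=T_n(t)=n\rho.
\]
Since $\alpha>1$, we have $\theta\to\infty$ and
\begin{equation}\label{eq:chord}
s^\alpha\le\theta s\quad\text{for }0\le s\le h,\qquad\qquad s^\alpha\ge\theta s\quad\text{for }s\ge h.
\end{equation}
The first inequality shows that, for fixed $t'\in(0,t)$ and large $n$,
\begin{equation}\label{eq:times}
T_n(t')/T_n(t)\le e^{\theta\log(nt')-\theta h}=(t'/t)^\theta\to0.
\end{equation}
Next, let
\[
a:=\max\{j\le0:\xi_{j-1}>h\},\qquad b:=\min\{j\ge0:\xi_j>h\},\qquad W:=\{\omega_a,\dots,\omega_b\}.
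\]
Directly from the definitions,
\begin{equation}\label{eq:ends}
m^{-1}_{n,-}(t)=\omega_a/n,\qquad m^{-1}_{n,+}(t)=\omega_b/n.
\end{equation}
The variables $-a$ and $b$ are independent and geometric, with $\bP(-a\ge k)=\bP(b\ge k)=(1-1/(nt))^k$. As $\omega_j/j\to1$ almost surely when $|j|\to\infty$, it follows that
\begin{equation}\label{eq:exp}
n^{-1}(-a,\,b,\,-\omega_a,\,\omega_b)\to(Z_-,Z_+,Z_-,Z_+)\quad\text{in law},
\end{equation}
where $Z_-$ and $Z_+$ are independent exponential variables of mean $t$. In particular, the event
\[
G_K:=\left\{\max\{1-a,\,b,\,-\omega_a,\,\omega_b\}\le Kn\right\}
\]
satisfies $\lim_{K\to\infty}\liminf_{n\to\infty}\bP(G_K)=1$. To prove convergence in probability, we may therefore work on $G_K$ with $K$ fixed. The quantities to be estimated are
\begin{equation}\label{eq:RMPhi}
R:=\sum_{j=a}^{b-1}\frac1{c(\omega_j,\omega_{j+1})},\qquad
\Phi:=\sum_{x\in W}\sum_{y\in\omega\setminus W}c(x,y),\qquad
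M:=\sum_{x\in W}\mu(x),
\end{equation}
together with the equilibrium average $\pi(g):=M^{-1}\sum_{x\in W}g(x)\mu(x)$. We will use that, for $x\neq y$,
\begin{equation}\label{eq:tilt}
c(x,y)=e^{2\lambda x/n}\exp\left(-|y-x|^\alpha+\lambda(y-x)/n\right).
\end{equation}

\subsection{Resistance and boundary conductance}\label{ss:res}

\begin{lemma}\label{lem:RPhi}
Both $R/\rho$ and $\rho\Phi$ tend to zero in $\bP$-probability.
\end{lemma}

\begin{proof}
Fix $K$, and take $n$ so large that $\theta\ge2$ and $|\lambda|h\le n$. The gaps inside $W$ have length at most $h$, so on $G_K$ the first inequality in \eqref{eq:chord} gives
\[
R\le e^{2|\lambda|K}\sum_{|j|\le Kn}e^{\theta\xi_j}\one_{\{\xi_j\le h\}}.
\]
Because $ne^{-h}=1/t$, we obtain
\[
\bE[R;G_K]\le Cn\int_0^he^{(\theta-1)s}\dd s\le\frac{Cne^{(\theta-1)h}}{\theta-1}\le\frac{C\rho}{\theta}.
\]

An edge leaving $W$ has the form $\{\omega_i,\omega_k\}$ with $i\le j<k$, where $j\in\{a-1,b\}$ and so $\xi_j>h$. Its length thus exceeds $h$. Put $\beta:=\theta-|\lambda|/n\ge\theta-1$. On $G_K$, \eqref{eq:tilt} and the second inequality in \eqref{eq:chord} give
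\[
\Phi\le e^{2|\lambda|K}\sum_{|j|\le Kn}\one_{\{\xi_j>h\}}\sum_{i\le j<k}e^{-\beta(\xi_i+\dots+\xi_{k-1})}.
\]
The gaps are independent, and $\bE[e^{-\beta\xi_0}]=1/(1+\beta)$. The sums over $i$ and $k$ therefore each produce a geometric series, and
\[
\bE[\Phi;G_K]\le Cn\left(\sum_{l\ge0}(1+\beta)^{-l}\right)^2\frac{e^{-(1+\beta)h}}{1+\beta}\le\frac{C}{\theta\rho},
\]
where we used $ne^{-(1+\beta)h}=e^{|\lambda|h/n}/(t\rho)$. Since $\theta\to\infty$, Markov's inequality completes the proof.
\end{proof}

\subsection{The invariant measure}\label{ss:mass}

For $\eta\in\R$, let $\kappa(\eta):=\int_\R e^{-|s|^\alpha+\eta|s|}\dd s$. This is finite, positive and continuous in $\eta$.

\begin{lemma}\label{lem:mass}
For every continuous $f:\R\to\R$, in $\bP$-probability,
\[
\frac1n\sum_{x\in W}f(x/n)\mu(x)-\kappa(0)\int_{\omega_a/n}^{\omega_b/n}e^{2\lambda x}f(x)\dd x\to0.
\]
\end{lemma}

\begin{proof}
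The variables $w_j(\eta):=\sum_{l\ne j}\exp(-|\omega_l-\omega_j|^\alpha+\eta|\omega_l-\omega_j|)$ are obtained by applying a fixed function to the shifts of the i.i.d.\ sequence of gaps. They thus form a stationary ergodic sequence, whose mean is $\kappa(\eta)$ because $\omega\setminus\{0\}$ has unit intensity. Birkhoff's theorem and $\omega_j/j\to1$ imply that, almost surely, for all rational $\eta$ and all bounded intervals $J$,
\[
\frac1n\sum_{j:\,\omega_j/n\in J}w_j(\eta)\to\kappa(\eta)|J|.
\]
By \eqref{eq:tilt}, we have $w_j(-\eta)\le e^{-2\lambda\omega_j/n}\mu(\omega_j)\le w_j(\eta)$ whenever $\eta\ge|\lambda|/n$. Letting $n\to\infty$ and then $\eta\downarrow0$, we see that the measure
\[
\nu_n:=\frac1n\sum_{x\in\omega}e^{-2\lambda x/n}\mu(x)\delta_{x/n}
\]
almost surely satisfies $\nu_n(J)\to\kappa(0)|J|$ for all bounded intervals $J$. By monotonicity in $J$, the convergence is uniform over intervals $J\subseteq[-K,K]$. Approximating $g(x):=e^{2\lambda x}f(x)$ uniformly on $[-K,K]$ by step functions, we deduce that $\int_Jg\dd\nu_n-\kappa(0)\int_Jg\dd x\to0$ uniformly over the same intervals. On $G_K$ we may take $J=[\omega_a/n,\omega_b/n]$.
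\end{proof}

The following is all that the estimates on the walk require from the environment.

\begin{proposition}\label{prop:env}
In $\bP$-probability,
\[
\eps_n(t):=\sqrt{\frac{2RM}{T}}+\frac{T\Phi}{M}\to0,
\]
and $\pi(f(\cdot/n))-I_f(m^{-1}_{n,-}(t),m^{-1}_{n,+}(t))\to0$ for every bounded continuous $f$.
\end{proposition}

\begin{proof}
By \eqref{eq:exp} and Lemma~\ref{lem:mass} with $f=1$, the variable $M/n$ converges in law to a limit with values in $(0,\infty)$. The first claim now follows from Lemma~\ref{lem:RPhi}, since $RM/T=(R/\rho)(M/n)$ and $T\Phi/M=(\rho\Phi)(n/M)$. For the second, take the ratio of the approximations that Lemma~\ref{lem:mass} gives for $f$ and for $1$, and recall \eqref{eq:ends}.
\end{proof}

\section{Estimates for the killed walk}\label{sec:rw}

In this section the environment is fixed. For $D\subseteq\omega$, let $\tau_D:=\inf\{s\ge0:X_s\notin D\}$.

\begin{proposition}\label{prop:key}
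Let $W=\{\omega_a,\dots,\omega_b\}$ be any finite set of consecutive sites, and define $R$, $\Phi$, $M$ and $\pi$ as in Subsection~\ref{ss:barriers}. For all $x,z\in W$, $s>0$ and $g:\omega\to[-1,1]$,
\begin{align}
P_x\left(\tau_{W\setminus\{z\}}>s\right)&\le\sqrt{RM/s},\label{eq:hit}\\
\left|E_x\left[g(X_s);\tau_W>s\right]-\pi(g)\right|&\le\sqrt{RM/s}+s\Phi/M.\label{eq:mix}
\end{align}
\end{proposition}

\begin{proof}
Let $D\subseteq W$. We extend functions on $D$ by zero to the rest of $\omega$, and give them the inner product $\langle u,v\rangle:=\sum_{x\in D}u(x)v(x)\mu(x)$. The walk killed on leaving $D$ has generator $-A$, where
\[
Au(x):=\frac1{\mu(x)}\sum_{y\in\omega}c(x,y)\left(u(x)-u(y)\right),\qquad x\in D.
\]
This is a symmetric operator on a finite-dimensional space, and
\[
\langle u,Au\rangle=\frac12\sum_{x,y\in\omega}c(x,y)\left(u(x)-u(y)\right)^2,
\]
so its eigenvalues are non-negative. Take $u:=e^{-sA}(g\one_D)$, that is, $u(x)=E_x[g(X_s);\tau_D>s]$. Since $\gamma e^{-2s\gamma}\le1/s$ for $\gamma\ge0$, expanding in eigenvectors gives
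\[
\langle u,Au\rangle\le\langle g\one_D,g\one_D\rangle/s\le M/s.
\]
Hence, by the Cauchy--Schwarz inequality, for all $x,y\in W$,
\begin{equation}\label{eq:osc}
|u(x)-u(y)|\le\sum_{j=a}^{b-1}|u(\omega_{j+1})-u(\omega_j)|\le\sqrt{R\langle u,Au\rangle}\le\sqrt{RM/s}.
\end{equation}

For \eqref{eq:hit}, apply \eqref{eq:osc} with $D=W\setminus\{z\}$, $g=1$ and $y=z$, noting that $u(z)=0$.

For \eqref{eq:mix}, take $D=W$. Averaging \eqref{eq:osc} over $y$ gives $|u(x)-\pi(u)|\le\sqrt{RM/s}$. Moreover, the function $q:=\one_W-e^{-sA}\one_W$ is non-negative, as $q(x)=P_x(\tau_W\le s)$ on $W$. Using the symmetry of $A$, and then $1-e^{-s\gamma}\le s\gamma$, we find that
\[
M|\pi(g)-\pi(u)|=|\langle g\one_W,q\rangle|\le\langle\one_W,q\rangle\le s\langle\one_W,A\one_W\rangle=s\Phi.\qedhere
\]
\end{proof}

We now return to the particular $W$ and $T=T_n(t)$ of Section~\ref{sec:env}.

\begin{corollary}\label{cor}
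For all $x\in W$, $s\in[T/2,T]$ and $g:\omega\to[-1,1]$,
\begin{align}
P_x(\tau_W\le T)&\le\eps_n(t),\label{eq:c1}\\
|E_x[g(X_s)]-\pi(g)|&\le2\eps_n(t),\label{eq:c2}\\
P_x\left((\underline X_T,\overline X_T)\ne(\omega_a,\omega_b)\right)&\le3\eps_n(t).\label{eq:c3}
\end{align}
\end{corollary}

\begin{proof}
The first bound is \eqref{eq:mix} at time $T$ with $g=1$, and the second follows from the first and \eqref{eq:mix}. On the event in \eqref{eq:c3}, either $\tau_W\le T$, or $\tau_{W\setminus\{z\}}>T$ for some $z\in\{\omega_a,\omega_b\}$. So the third bound follows from \eqref{eq:c1} and \eqref{eq:hit}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Extrema and exceedance times}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By \eqref{eq:ends} and \eqref{eq:c3}, the event in part (c) fails with annealed probability at most $\bE[\min\{1,3\eps_n(t)\}]$, which tends to zero by Proposition~\ref{prop:env}. This proves (c).

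For (a) and (b), reflection (which replaces $\lambda$ by $-\lambda$) allows us to consider only the positive side. It also suffices to work on a fixed interval $[0,S]$; see Appendix~\ref{app}. For $\eta>0$ and $K\in\N$, part (c) shows that the event
\[
B_{\eta,K}:=\left\{n^{-1}\overline X_{T_n(t)}=m^{-1}_{n,+}(t)\text{ for }t=\eta,2\eta,\dots,K\eta\right\}
\]
has probability tending to one.

(a) Write $Y_n(x):=n^{-1}L(n^{-1}\Delta^+_{nx})\in[0,\infty]$. As $X$ and $m_{n,+}$ are right-continuous step functions, we have, for all $x\ge0$ and $t>0$,
\[
Y_n(x)\le t\iff n^{-1}\overline X_{T_n(t)}>x,\qquad\qquad m_{n,+}(x)\le t\iff m^{-1}_{n,+}(t)>x.
\]
On $B_{\eta,K}$, therefore, $Y_n(x)$ and $m_{n,+}(x)$ lie on the same side of each of $\eta,2\eta,\dots,K\eta$. If in addition $m^{-1}_{n,+}(K\eta)>S$, then for every $x\le S$ both numbers belong to $[0,K\eta]$, and so they differ by at most $\eta$. By \eqref{eq:ends} and \eqref{eq:exp},
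\[
\limsup_{n\to\infty}\PP^{\alpha,\lambda/n}\left(d^S_U(Y_n,m_{n,+})>\eta\right)\le\lim_{n\to\infty}\bP\left(m^{-1}_{n,+}(K\eta)\le S\right)=1-e^{-S/(K\eta)}.
\]
Letting $K\to\infty$ proves (a).

(b) Take $\eta=S/K$. The functions $t\mapsto n^{-1}\overline X_{T_n(t)}$ and $m^{-1}_{n,+}$ are non-decreasing step functions on $[0,S]$, and on $B_{\eta,K}$ they agree at $0,\eta,\dots,K\eta$. Between two consecutive grid points, their completed graphs are thus two finite staircases with the same endpoints. Traverse these together at equal heights, pausing on one whenever the other has a horizontal piece to cover. In the resulting parametric representations the heights coincide and the times differ by at most $\eta$. Hence the $d^S_{M_1}$-distance between the two functions is at most $S/K$ on $B_{\eta,K}$, and $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We use a standard quantile coupling to build the environment, for each $n$, from the Poisson process $\{(x_i,v_i)\}$. Let $V_j:=\max\{v_i:j<nx_i\le j+1\}$. The variables $e^{-1/(nV_j)}$ are independent and uniform on $(0,1)$, so setting
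\[
e^{-\xi_j}:=1-e^{-1/(nV_j)},\qquad j\in\Z,
\]
gives gaps with the correct law. The inequalities $y/(1+y)\le1-e^{-y}\le y$ show that $V_j\le e^{\xi_j}/n\le V_j+1/n$. It is enough to prove convergence in probability under this coupling, and again we treat only the positive side. With $\phi_n(x):=n^{-1}\#\{j\ge0:\omega_j\le nx\}$, we have
\begin{equation}\label{eq:couple}
0\le m_{n,+}(x)-m_+(\phi_n(x))\le1/n,\qquad x\ge0.
\end{equation}
The function $\phi_n$ is non-decreasing and right-continuous. By the law of large numbers, it converges to the identity locally uniformly, in probability.

(a) Fix $S,\delta>0$. Almost surely, $\max\{m_+,\delta\}$ is a step function with finitely many jumps on compact sets, and it does not jump at $0$ or $S$. With probability tending to one, composition with $\phi_n$ leaves its successive values on $[0,S]$ unchanged, and the displacements of its jump times tend to zero in probability. Together with \eqref{eq:couple}, this gives $d^S_{J_1}(m_{n,+},m_+)\le2\delta+o(1)$ in probability, where $\delta$ is arbitrary.

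(b) Fix $t>0$, and put $y:=m_+^{-1}(t)$. Almost surely, $y\in(0,\infty)$ and $m_+(y-)<t<m_+(y)$. Once $1/n<t-m_+(y-)$, we see from \eqref{eq:couple} that $m_{n,+}(x)>t$ if and only if $\phi_n(x)\ge y$. Consequently,
\begin{equation}\label{eq:pointwise}
m^{-1}_{n,+}(t)\to m^{-1}_+(t)\quad\text{in probability}.
\end{equation}
For $t=0$, both sides vanish. Every subsequence thus has a further subsequence along which \eqref{eq:pointwise} holds almost surely at all rational multiples of $S$. The criterion for monotone functions in Appendix~\ref{app} then shows that $d^S_{M_1}(m^{-1}_{n,+},m^{-1}_+)\to0$ in probability.
\end{proof}

\subsection{Finite-dimensional distributions}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(a) We may assume that $|f_i|\le1$. Write $T_i$, $W_i$ and $\pi_i$ for the objects of Section~\ref{sec:env} with $t=t_i$, and set $T_0:=0$, $g_i:=f_i(\cdot/n)$ and
\[
H_i:=E_0\left[\prod_{l=1}^ig_l(X_{T_l})\right],\qquad H_0:=1.
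\]
By \eqref{eq:times}, $T_i-T_{i-1}\in[T_i/2,T_i]$ for large $n$. By \eqref{eq:c1}, $P_0(X_{T_{i-1}}\notin W_i)\le\eps_n(t_i)$. The Markov property at time $T_{i-1}$ and \eqref{eq:c2} therefore give $|H_i-\pi_i(g_i)H_{i-1}|\le4\eps_n(t_i)$, whence
\[
\left|H_k-\prod_{i=1}^k\pi_i(g_i)\right|\le4\sum_{i=1}^k\eps_n(t_i).
\]
The claim now follows from Proposition~\ref{prop:env}.

(b) The function $I_{f_i}$ is bounded and continuous on $\{(p,q):p\le q\}$. Taking expectations in (a), and using \eqref{eq:pointwise} together with its analogue on the negative side, we conclude that the annealed expectation of $\prod_if_i(n^{-1}X_{T_i})$ converges to
\[
\bE\left[\prod_{i=1}^kI_{f_i}\left(m_-^{-1}(t_i),m_+^{-1}(t_i)\right)\right].
\]
This is the expectation of $\prod_if_i(U_i)$, and such products determine convergence in law on $\R^k$.
\end{proof}

\appendix

\section{Distances between c\`adl\`ag functions}\label{app}

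We follow the conventions of \cite{CFJ2}; a general reference is \cite{Whitt}. For real c\`adl\`ag functions $f,g$ and $S>0$, let
\[
d^S_U(f,g):=\sup_{[0,S]}|f-g|,\qquad d^S_{J_1}(f,g):=\inf_\psi\left(d^S_U(f\circ\psi,g)+d^S_U(\psi,\mathrm{id})\right),
\]
where $\psi$ ranges over the increasing homeomorphisms of $[0,S]$. The completed graph of $f$ over $[0,S]$ is its graph with each jump filled in by a vertical segment. A parametric representation is a continuous map $(u_f,v_f)$ from $[0,1]$ onto the completed graph that traverses it in order, with pauses allowed. Then
\[
d^S_{M_1}(f,g):=\inf\left(\sup_{[0,1]}|u_f-u_g|+\sup_{[0,1]}|v_f-v_g|\right),
\]
the infimum being over parametric representations for $f$ and $g$. For $*\in\{U,J_1,M_1\}$, set
\[
d_*(f,g):=\int_0^\infty e^{-S}\min\{1,d^S_*(f,g)\}\dd S,
\]
and sum over coordinates for vector-valued functions. The formula for $d_U$ also makes sense if $f$ takes the value $\infty$, so we need not assume that the exceedance times are finite. By dominated convergence, $d_*$ tends to zero in probability provided that $d_*^S$ does so for every $S>0$.

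In the proof of Theorem~\ref{thm:2}(b), and nowhere else, we use the following criterion \cite[Corollary 12.5.1]{Whitt}. If $f_n$ and $f$ are monotone c\`adl\`ag functions on $[0,S]$, and $f_n\to f$ pointwise on a dense set containing $0$ and $S$, then $d^S_{M_1}(f_n,f)\to0$.

\begin{thebibliography}{99}

\bibitem{BL} J.~Beltr\'an and C.~Landim, \emph{A martingale approach to metastability}, Probab. Theory Related Fields \textbf{161} (2015), 267--307.

\bibitem{BG} A.~Bianchi and A.~Gaudilli\`ere, \emph{Metastable states, quasi-stationary distributions and soft measures}, Stochastic Process. Appl. \textbf{126} (2016), 1622--1680.

\bibitem{CF} P.~Caputo and A.~Faggionato, \emph{Diffusivity in one-dimensional generalized Mott variable-range hopping models}, Ann. Appl. Probab. \textbf{19} (2009), 1459--1494.

\bibitem{CFJ1} D.~A. Croydon, R.~Fukushima and S.~Junk, \emph{Anomalous scaling regime for one-dimensional Mott variable-range hopping}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2010.01779.

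\bibitem{CFJ2} D.~A. Croydon, R.~Fukushima and S.~Junk, \emph{Extremal regime for one-dimensional Mott variable-range hopping}, Ann. H. Lebesgue \textbf{6} (2023), 1169--1211; arXiv:2208.12102.

\bibitem{CH} D.~A. Croydon and B.~M. Hambly, \emph{Local limit theorems for sequences of simple random walks on graphs}, Potential Anal. \textbf{29} (2008), 351--389.

\bibitem{CKS} D.~A. Croydon, D.~Kious and C.~Scali, \emph{Aging and sub-aging for one-dimensional random walks amongst random conductances}, arXiv:2308.02230.

\bibitem{CM} D.~A. Croydon and S.~Muirhead, \emph{Quenched localisation in the Bouchaud trap model with slowly varying traps}, Probab. Theory Related Fields \textbf{168} (2017), 269--315.

\bibitem{Lamperti} J.~Lamperti, \emph{On extreme order statistics}, Ann. Math. Statist. \textbf{35} (1964), 1726--1737.

\bibitem{LP} D.~A. Levin and Y.~Peres, \emph{Markov chains and mixing times}, 2nd ed., American Mathematical Society, 2017.

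\bibitem{Resnick} S.~I. Resnick, \emph{Extreme values, regular variation, and point processes}, Springer, 1987.

\bibitem{Whitt} W.~Whitt, \emph{Stochastic-process limits}, Springer, 2002.

\end{thebibliography}

\end{document}
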